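# The Russo–Dye theorem in noncommutative $L_p$: the exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents for which the norm of every positive multilinear map $L_{p_1}\times\dots\times L_{p_m}\to L_q$ between noncommutative $L_p$-spaces can be computed on positive elements. This happens if and only if $m=1$ or $\sum_j 1/p_j\le 1/q$. In particular it holds for all positive linear maps $L_p\to L_q$, with no 2-positivity assumption and no restriction on $p,q$. The case where all exponents are infinite is the multilinear Russo–Dye theorem of Bhatia, Grover and Jain.

## 1. Introduction

Let $L_p(M)$, $1\le p\le\infty$, be the noncommutative $L_p$-space of a von Neumann algebra $M$, with $L_\infty(M)=M$. For $M=B(H)$ these are the Schatten classes. Our results are already new for matrices.

A bounded multilinear map
$$\Phi:L_{p_1}(M_1)\times\dots\times L_{p_m}(M_m)\to L_q(M_{m+1})$$
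is *positive* if it sends tuples of positive elements to positive elements. Put
$$\|\Phi\|_+=\sup\{\|\Phi(X_1,\dots,X_m)\|_q:\ X_j\ge0,\ \|X_j\|_{p_j}\le1\}.$$
If every $p_j=\infty$, then $\|\Phi\|_+=\|\Phi(1,\dots,1)\|_q$. So the equality $\|\Phi\|=\|\Phi\|_+$ is the $L_p$ form of the Russo–Dye theorem [13].

### Previous results

The equality is known in the following cases.

* **Any $m$, all exponents infinite.** This is Theorem 1.2 of Bhatia, Grover and Jain [4], who used it to evaluate the norms of the derivatives of $A\mapsto\wedge^kA$.
* **$m=1$, all $p,q$, under stronger positivity.** Answering a question of King and Ruskai, Watrous [15] and Audenaert [1] treated completely positive maps on matrices. Szarek [14] showed that 2-positivity suffices, even for arbitrary unitarily invariant norms.
* **$m=1$, $p=q$, positive maps.** This old problem was recently solved for semifinite algebras by Coine, Laforge and Ricard [6, §2], using a Schur test and complex interpolation.

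### New results

**Theorem 1.** Let $1\le p_1,\dots,p_m,q\le\infty$ and
$$d=\frac1{p_1}+\dots+\frac1{p_m}-\frac1q .$$
In (a) and (b), $\Phi$ is any bounded positive map as above, over arbitrary von Neumann algebras.

**(a)** If $m=1$, then $\|\Phi\|=\|\Phi\|_+$.

**(b)** For every $m$, $\ \|\Phi\|\le 2^{\max(d,0)}\|\Phi\|_+$. In particular $\|\Phi\|=\|\Phi\|_+$ if $d\le0$.

**(c)** If $m\ge2$ and $d>0$, there is a positive $m$-linear map on $2\times2$ matrices with $\|\Phi\|>\|\Phi\|_+$. If, in addition, two of the numbers $1/p_1,\dots,1/p_m,1-1/q$ have sum at most $1$, this map satisfies $\|\Phi\|=2^d\|\Phi\|_+$.

Thus equality holds for all positive maps **exactly when $m=1$ or $d\le0$**. When $m\ge2$ and the additional condition in (c) fails, we do not determine the best constant in (b).

Part (a) answers the King–Ruskai question for all positive maps. It also shows that $L_p\to L_q$ bounds for positive semigroups need only be checked on positive elements. Unlike Szarek's theorem, it does not extend to all unitarily invariant norms (Proposition 6). In Section 7 we extend the derivative formula of [4] to Schatten norms.

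The main difficulty is (a) for $p<q$. The interpolation argument for $d\le0$ works for every $m$, whereas for $d>0$ the conclusion is false once $m\ge2$. We use instead a substitute for the positive and negative parts of a non-self-adjoint operator (Theorem 4).

### Conventions

We write $A>0$ for "positive and invertible". A multilinear *form* is positive if it is nonnegative on positive tuples. It is then real on self-adjoint tuples.

Given $\Phi$, put $N=m+1$, $1/p_N=1-1/q$, and
$$T(X_1,\dots,X_N)=\operatorname{tr}\big(\Phi(X_1,\dots,X_m)X_N\big),\qquad \sigma=\sum_{j=1}^N\frac1{p_j}=d+1. \tag{1}$$
Then $T$ is a positive form, and duality gives $\|T\|=\|\Phi\|$ and $\|T\|_+=\|\Phi\|_+$. On matrices every positive form arises in this way. We work with forms from now on.

## 2. Two lemmas

The method of this section is inspired by Epstein's proof [7] of Lieb's concavity theorem [11]. Powers are defined by the holomorphic functional calculus, with the branch $-\pi/2<\arg z<3\pi/2$.

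**Lemma 2.** Let $Z$ belong to a unital $C^*$-algebra, with $\operatorname{Im}Z>0$, and let $0<c<1$. Then $Z^{-c}=P+e^{-i\pi c}Q$ for some $P,Q\ge0$.

*Proof.* The spectrum of $Z$ lies in the open upper half-plane, so
$$Z^{-c}=\frac{\sin\pi c}{\pi}\int_0^\infty t^{-c}(t+Z)^{-1}\,dt .$$
Since $\operatorname{Im}\big((t+Z)^{-1}\big)=-(t+Z)^{-1}(\operatorname{Im}Z)(t+Z^*)^{-1}\le0$, we get $\operatorname{Im}(Z^{-c})\le0$.

Apply this to $-Z^*$, which has the same imaginary part as $Z$. As $(-Z^*)^{-c}=(e^{i\pi c}Z^{-c})^*$, we get $\operatorname{Im}(e^{i\pi c}Z^{-c})\ge0$. Now take
$$P=\frac{\operatorname{Im}(e^{i\pi c}Z^{-c})}{\sin\pi c},\qquad Q=-\frac{\operatorname{Im}(Z^{-c})}{\sin\pi c}.\qquad\square$$

**Lemma 3.** Let $h,h_+,h_-$ be bounded bilinear forms on a product $\mathcal A\times\mathcal B$ of unital $C^*$-algebras, real on self-adjoint pairs. Suppose that
$$K_z=\frac{h_+}{z}+\frac{h_-}{1-z}-h$$
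is a positive form for every $z\in(0,1)$. Let $a,b>0$ with $a+b=1$. Let $S_\pm>0$ in $\mathcal A$ and $R_\pm>0$ in $\mathcal B$, and put $S=S_++S_-$, $R=R_++R_-$. Then
$$h(S^{-b},R^{-a})\le h_+(S_+^{-b},R_+^{-a})+h_-(S_-^{-b},R_-^{-a}).$$

*Proof.* Let $\Delta$ be the right side minus the left side. Choose $0<\delta<1/2$ with $S_\pm-\delta S>0$ and $R_\pm-\delta R>0$. The functions
$$A(z)=(zS-S_+)^{-b},\qquad B(z)=(zR-R_+)^{-a}$$
are holomorphic near $\{\operatorname{Im}z\ge0\}\setminus(\delta,1-\delta)$. Put $g(z)=K_z(A(z),B(z))$.

*Step 1: a contour integral for $\Delta$.* For real $t\ge1-\delta$, both $A(t)$ and $B(t)$ are positive. For real $t\le\delta$,
$$A(t)=e^{-i\pi b}(S_+-tS)^{-b},\qquad B(t)=e^{-i\pi a}(R_+-tR)^{-a},$$
and the two phases multiply to $-1$. Hence $z(1-z)g(z)$ is real on both half-lines. The same is true slightly beyond their endpoints, because the inequalities defining $\delta$ are strict.

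Let $C$ be the positively oriented circle with diameter $[\delta,1-\delta]$. By Schwarz reflection, $g$ extends meromorphically to a neighbourhood of the closed exterior of $C$, with $g(\bar z)=\overline{g(z)}$. Its only possible poles are simple ones at $0$ and $1$, and
$$\operatorname{Res}_0g=-h_+(S_+^{-b},R_+^{-a}),\qquad \operatorname{Res}_1g=-h_-(S_-^{-b},R_-^{-a}).$$
For large $z$ in the closed upper half-plane, $A(z)=z^{-b}(S-S_+/z)^{-b}$, and similarly for $B$. By reflection, $zg(z)\to-h(S^{-b},R^{-a})$ as $z\to\infty$ in the whole plane. The residue theorem gives
$$\Delta=\frac1{2\pi i}\int_Cg(z)\,dz=\frac1\pi\operatorname{Im}\int_{C^+}g(z)\,dz,$$
where $C^+$ is the upper semicircle, traversed from $1-\delta$ to $\delta$.

*Step 2: the sign.* For $\varepsilon>0$ put
$$g_\varepsilon(z)=K_z\big(A(z+i\varepsilon),B(z+i\varepsilon)\big).$$
The parameter of $K_z$ is not shifted. This function is holomorphic near the closed upper half-disc bounded by $C^+$, and $g_\varepsilon\to g$ uniformly on $C^+$. By Cauchy's theorem,
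$$\Delta=-\frac1\pi\lim_{\varepsilon\downarrow0}\int_\delta^{1-\delta}\operatorname{Im}g_\varepsilon(t)\,dt .$$
By Lemma 2, $A(t+i\varepsilon)=P+e^{-i\pi b}Q$ and $B(t+i\varepsilon)=P'+e^{-i\pi a}Q'$ with $P,Q,P',Q'\ge0$. Therefore
$$g_\varepsilon(t)=K_t(P,P')-K_t(Q,Q')+e^{-i\pi a}K_t(P,Q')+e^{-i\pi b}K_t(Q,P').$$
All four values of $K_t$ are nonnegative. So $\operatorname{Im}g_\varepsilon(t)\le0$, and $\Delta\ge0$. $\square$

## 3. Positive and negative parts of a non-self-adjoint operator

If $X,Y$ are self-adjoint and $T$ is a positive bilinear form, then clearly $T(X,Y)\le T(X_+,Y_+)+T(X_-,Y_-)$. The next theorem removes self-adjointness.

**Theorem 4.** Let $T$ be a bounded positive bilinear form on a product $M_1\times M_2$ of von Neumann algebras, and let $a,b>0$ with $a+b=1$. Let $X=U\rho^a\in M_1$ and $Y=V\eta^b\in M_2$, where $U,V$ are unitary and $\rho,\eta\ge0$. Define
$$X_\pm=\Big(\tfrac14(1\pm U)\rho(1\pm U)^*\Big)^a,\qquad Y_\pm=\Big(\tfrac14(1\pm V)\eta(1\pm V)^*\Big)^b .$$
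Then
$$\operatorname{Re}T(X,Y)\le T(X_+,Y_+)+T(X_-,Y_-).$$

*Proof.* Both sides are norm continuous in $U,V,\rho,\eta$. By the spectral theorem we may therefore assume that $\rho,\eta>0$ and that $\pm1$ lie outside the spectra of $U$ and $V$. Put
$$G_+=\frac{U+1}{2}\rho^{1/2},\qquad G_-=\frac{U-1}{2i}\rho^{1/2},\qquad S_\pm=G_\pm^*G_\pm .$$
Define $H_\pm$ and $R_\pm=H_\pm^*H_\pm$ in the same way from $V,\eta$. All these elements are invertible, and
$$S_++S_-=\rho,\qquad R_++R_-=\eta,\qquad X_\pm=(G_\pm G_\pm^*)^a,\qquad Y_\pm=(H_\pm H_\pm^*)^b. \tag{2}$$
The polar decompositions of $G_\pm$ and $H_\pm$ give
$$X_\pm=G_\pm S_\pm^{-b}G_\pm^*,\qquad Y_\pm=H_\pm R_\pm^{-a}H_\pm^*. \tag{3}$$

Define bilinear forms $h_0,\dots,h_4$ by the polynomial identity
$$T\Big((G_++xG_-)Z(G_+^*+xG_-^*),\ (H_++xH_-)W(H_+^*+xH_-^*)\Big)=\sum_{l=0}^4x^lh_l(Z,W). \tag{4}$$
For real $x$ this is a positive form in $(Z,W)$, so each $h_l$ is real on self-adjoint pairs. Averaging over $\pm x$ shows that $h_0+x^2h_2+x^4h_4$ is positive. Put $h=h_0-h_2+h_4$. Taking $x^2=t/(1-t)$ and dividing by $x^2$, we see that
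$$\frac{h_0}{t}+\frac{h_4}{1-t}-h=\frac{1-t}{t}h_0+h_2+\frac t{1-t}h_4$$
is positive for $0<t<1$. Lemma 3 and (3) now give
$$h(\rho^{-b},\eta^{-a})\le h_0(S_+^{-b},R_+^{-a})+h_4(S_-^{-b},R_-^{-a})=T(X_+,Y_+)+T(X_-,Y_-).$$

Finally, $G_++iG_-=U\rho^{1/2}$ and $G_+^*+iG_-^*=\rho^{1/2}$, and similarly for $H_\pm$. So at $x=i$, $Z=\rho^{-b}$, $W=\eta^{-a}$, the left side of (4) is $T(X,Y)$. Taking real parts gives $\operatorname{Re}T(X,Y)=h(\rho^{-b},\eta^{-a})$. $\square$

## 4. A Hölder inequality for positive forms

The proof below combines the spectral resolution argument of [4] with weighted complex interpolation, which was used for linear maps in [2], [12] and [6]. We use the convention $\rho^0=1$.

**Theorem 5.** Let $T$ be a bounded positive form on a product $M_1\times\dots\times M_N$ of von Neumann algebras, and let $a_j\ge0$ with $\sum_ja_j=1$. For $\alpha$ in a finite set, let $U_{j\alpha}\in M_j$ be unitary and $\rho_{j\alpha}\in M_j$ be positive. Put
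$$\omega_j=\frac12\sum_\alpha\big(\rho_{j\alpha}+U_{j\alpha}\rho_{j\alpha}U_{j\alpha}^*\big).$$
Then
$$\sum_\alpha\big|T(U_{1\alpha}\rho_{1\alpha}^{a_1},\dots,U_{N\alpha}\rho_{N\alpha}^{a_N})\big|\le T(\omega_1^{a_1},\dots,\omega_N^{a_N}).$$
In particular, $(\rho_1,\dots,\rho_N)\mapsto T(\rho_1^{a_1},\dots,\rho_N^{a_N})$ is jointly concave on positive tuples.

*Proof.* We first show that for a bounded positive form $T'$, unitaries $W_l$ $(l\ne j)$, and any $Z$ in the $j$th position,
$$|T'(W_1,\dots,Z,\dots,W_N)|\le\tfrac12T'(1,\dots,|Z|+|Z^*|,\dots,1). \tag{5}$$
By norm approximation we may assume that each $W_l$ has finite spectrum. Expand each $W_l$ in its spectral projections; the coefficients have modulus one. Each choice of projections gives a positive functional $\varphi$ of the $j$th variable. If $Z=v|Z|$ is the polar decomposition, Cauchy–Schwarz applied to $Z=(v|Z|^{1/2})|Z|^{1/2}$ gives $|\varphi(Z)|\le\frac12\varphi(|Z|+|Z^*|)$. Summing over the choices proves (5).

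By continuity assume that all $\rho_{j\alpha}>0$. Let $\lambda$ be normalized length on the unit circle. Partition the circle into sets $I_1,\dots,I_N$ with $\lambda(I_j)=a_j$, each a finite union of arcs invariant under complex conjugation. For $|\zeta|<1$ put
$$w_j(\zeta)=\int_{I_j}\frac{\xi+\zeta}{\xi-\zeta}\,d\lambda(\xi).$$
Then $w_j(0)=a_j$ and $0\le\operatorname{Re}w_j\le1$. Except at finitely many points, $w_j$ has boundary values $\mathbf 1_{I_j}+iu_j$, where $u_j$ is real and $u_j(\bar\xi)=-u_j(\xi)$. Define bounded holomorphic functions
$$X_{j\alpha}(\zeta)=\omega_j^{(a_j-w_j(\zeta))/2}\,U_{j\alpha}\rho_{j\alpha}^{w_j(\zeta)}\,\omega_j^{(a_j-w_j(\zeta))/2},\qquad f_\alpha=T(X_{1\alpha},\dots,X_{N\alpha}).$$
The quantity to be bounded is $\sum_\alpha|f_\alpha(0)|$, which is at most $\sum_\alpha\int|f_\alpha|\,d\lambda$.

Fix $j$ and a non-exceptional $\xi\in I_j$, and write $u=u_j(\xi)$. For $l\ne j$ we have $X_{l\alpha}(\xi)=\omega_l^{a_l/2}W_l\,\omega_l^{a_l/2}$ with $W_l$ unitary. Also
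$$X_{j\alpha}(\xi)=\omega_j^{(a_j-1)/2}Z\,\omega_j^{(a_j-1)/2},\qquad Z=\omega_j^{-iu/2}U_{j\alpha}\rho_{j\alpha}^{1+iu}\omega_j^{-iu/2}.$$
Define
$$\varphi_j(B)=T\big(\omega_1^{a_1},\dots,\omega_j^{(a_j-1)/2}B\,\omega_j^{(a_j-1)/2},\dots,\omega_N^{a_N}\big).$$
Applying (5) to $T$ composed with these congruences gives
$$|f_\alpha(\xi)|\le\tfrac12\varphi_j\big(\omega_j^{iu/2}\rho_{j\alpha}\omega_j^{-iu/2}\big)+\tfrac12\varphi_j\big(\omega_j^{-iu/2}U_{j\alpha}\rho_{j\alpha}U_{j\alpha}^*\omega_j^{iu/2}\big).$$
Integrate over $I_j$. In the second term substitute $\xi\mapsto\bar\xi$, which replaces $u$ by $-u$. Summing over $\alpha$ yields
$$\sum_\alpha\int_{I_j}|f_\alpha|\,d\lambda\le\int_{I_j}\varphi_j\big(\omega_j^{iu/2}\omega_j\omega_j^{-iu/2}\big)\,d\lambda=a_j\,T(\omega_1^{a_1},\dots,\omega_N^{a_N}).$$
Summing over $j$ proves the inequality.

With all $U_{j\alpha}=1$, the inequality says that $T(\rho_1^{a_1},\dots,\rho_N^{a_N})$ is superadditive. This function is homogeneous of degree one, hence concave. $\square$

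## 5. Proof of Theorem 1(a) and (b)

Let $T$ and $\sigma$ be as in (1). We must bound $|T(X_1,\dots,X_N)|$ when $\|X_j\|_{p_j}\le1$.

### Reduction to finite algebras

If $p_j=\infty$, we may assume that $X_j=U_j$ is unitary, since the unit ball of $M_j$ is the closed convex hull of its unitaries [13].

For finite exponents we use the following approximation property.

> Given $p<\infty$, $X\in L_p(M)$ and $\varepsilon>0$, there are a von Neumann algebra $M'$ with a faithful normal finite trace, a positive contraction $J:L_p(M')\to L_p(M)$, and $X'\in L_p(M')$ with $\|X'\|_p\le\|X\|_p$ and $\|JX'-X\|_p<\varepsilon$.

For semifinite $M$, take a corner of finite trace. In general $X$ is supported in a corner admitting a faithful normal state, so we may assume that $M$ has such a state. Haagerup's reduction theorem [8, §§2–3] then gives an algebra $\mathcal R\supset M$, a faithful normal conditional expectation $E:\mathcal R\to M$, and increasing subalgebras $\mathcal R_n$ with faithful normal finite traces, such that $\bigcup_nL_p(\mathcal R_n)$ is dense in $L_p(\mathcal R)$. The expectation $E$ induces a positive contractive projection of $L_p(\mathcal R)$ onto $L_p(M)$. Its restriction to $L_p(\mathcal R_n)$, for large $n$, is the required $J$.

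Composing $T$ with positive contractions does not increase $\|T\|_+$. So whenever $p_j<\infty$ we may assume that $M_j$ has a faithful normal finite trace $\tau$ and, by density, that $X_j\in M_j$. Since $M_j$ is finite, $X_j=U_j|X_j|$ with $U_j$ unitary. Moreover $T$ restricts to a bounded positive form on $M_1\times\dots\times M_N$.

### Two standard trace inequalities

Write $\|A\|_\gamma=\tau(A^\gamma)^{1/\gamma}$. For $A,B\ge0$ and $0<\gamma\le1$,
$$\|A\|_\gamma+\|B\|_\gamma\le\|A+B\|_\gamma\le\big(\|A\|_\gamma^\gamma+\|B\|_\gamma^\gamma\big)^{1/\gamma}. \tag{6}$$
It suffices to check this for $A,B>0$. For the first inequality, $(A+B)/(\|A\|_\gamma+\|B\|_\gamma)$ is a convex combination of $A/\|A\|_\gamma$ and $B/\|B\|_\gamma$, and $t^\gamma$ is operator concave. For the second, write
$$\tau((A+B)^\gamma)=\tau(A(A+B)^{\gamma-1})+\tau(B(A+B)^{\gamma-1})$$
and use that $t^{\gamma-1}$ is operator decreasing.

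### Proof of (b)

If $\sigma=0$, apply Theorem 5 with all $\rho_j=1$ and any admissible $a_j$.

Otherwise put $\gamma=1/\sigma$ and $a_j=1/(\sigma p_j)$, so that $\sum_j a_j=1$. Put $\rho_j=|X_j|^{1/a_j}$ if $p_j<\infty$, and $\rho_j=1$ if $p_j=\infty$. Then $X_j=U_j\rho_j^{a_j}$, and $\|\rho_j\|_\gamma\le1$ whenever $p_j<\infty$.

Let $\omega_j=\frac12(\rho_j+U_j\rho_jU_j^*)$ and $\kappa=2^{\max(\sigma-1,0)}$. For $p_j<\infty$ we have $\|\omega_j\|_\gamma\le\kappa$. This follows from the triangle inequality if $\gamma\ge1$, and from the second inequality in (6) if $\gamma<1$. Hence
$$\|\omega_j^{a_j}\|_{p_j}=\|\omega_j\|_\gamma^{a_j}\le\kappa^{a_j}.$$
The bound $\|\omega_j^{a_j}\|_{p_j}\le\kappa^{a_j}$ is trivial for $p_j=\infty$. By Theorem 5,
$$|T(X_1,\dots,X_N)|\le T(\omega_1^{a_1},\dots,\omega_N^{a_N})\le\kappa\,\|T\|_+ .$$
Since $\sigma-1=d$, this proves (b). $\square$

### Proof of (a)

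Now $N=2$. By (b) we may assume that $\sigma>1$. Then $p_1,p_2<\infty$ and $\gamma<1$. Multiplying $X_1$ by a scalar of modulus one, assume that $T(X_1,X_2)\ge0$.

Apply Theorem 4 to $X=X_1$ and $Y=X_2$, with $a=a_1$, $b=a_2$, $\rho=\rho_1$, $\eta=\rho_2$. The identities (2) hold without any invertibility assumption. Since $\tau((GG^*)^\gamma)=\tau((G^*G)^\gamma)$, they give
$$\|X_\pm\|_{p_1}=\|S_\pm\|_\gamma^a,\qquad\|Y_\pm\|_{p_2}=\|R_\pm\|_\gamma^b .$$
Theorem 4, the scalar Hölder inequality and the first inequality in (6) now yield
$$\begin{aligned}
T(X,Y)&\le\|T\|_+\big(\|S_+\|_\gamma^a\|R_+\|_\gamma^b+\|S_-\|_\gamma^a\|R_-\|_\gamma^b\big)\\
&\le\|T\|_+\big(\|S_+\|_\gamma+\|S_-\|_\gamma\big)^a\big(\|R_+\|_\gamma+\|R_-\|_\gamma\big)^b\\
&\le\|T\|_+\,\|\rho\|_\gamma^a\,\|\eta\|_\gamma^b\ \le\ \|T\|_+ .\qquad\square
\end{aligned}$$

## 6. Sharpness

### Proof of Theorem 1(c)

Here $N\ge3$ and $\sigma>1$. On $2\times2$ matrices with the usual trace, define
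$$T(X_1,\dots,X_N)=\prod_j\operatorname{tr}X_j+2^{N-1}\Big(\prod_j(X_j)_{12}+\prod_j(X_j)_{21}\Big).$$
Taking every $X_j$ to be the matrix unit $E_{12}$ gives $\|T\|\ge2^{N-1}$.

Let $A_j\ge0$ be nonzero, and normalize it to have eigenvalues $1\pm t_j$ with $0\le t_j\le1$. Then $|(A_j)_{12}|\le t_j$, so
$$0\le2^N\Big(1-\prod_jt_j\Big)\le T(A_1,\dots,A_N)\le2^N\Big(1+\prod_jt_j\Big). \tag{7}$$
In particular $T$ is positive.

Suppose first that two of the numbers $1/p_j$ have sum at most one, say $1/p_1+1/p_2\le1$. Let $\epsilon$ be a uniform random sign, and put
$$\mu_j=\|1+t_j\epsilon\|_{p_j}=2^{-1/p_j}\|A_j\|_{p_j}\ge1.$$
By Hölder's inequality on a probability space,
$$1+\prod_jt_j\le1+t_1t_2=\mathbb E\big[(1+t_1\epsilon)(1+t_2\epsilon)\big]\le\mu_1\mu_2\le\prod_j\mu_j .$$
Thus
$$T(A_1,\dots,A_N)\le2^{N-\sigma}\prod_j\|A_j\|_{p_j}. \tag{8}$$
Hence $\|T\|\ge2^{\sigma-1}\|T\|_+$, and (b) gives equality.

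In the remaining case all $p_j$ are finite. The proof of (8) did not use $\sigma>1$, so (8) applies to the exponents $r_j=\sigma p_j>p_j$, whose reciprocals sum to one. Therefore
$$T(A_1,\dots,A_N)\le2^{N-1}\prod_j\|A_j\|_{r_j}\le2^{N-1}\prod_j\|A_j\|_{p_j}.$$
The second inequality is strict unless every $A_j$ has rank one. In that event the right side equals $2^{2N-1}$, while (7) bounds the left side by $2^{N+1}<2^{2N-1}$. By compactness, $\|T\|_+<2^{N-1}\le\|T\|$. $\square$

### Other unitarily invariant norms

**Proposition 6.** There are a positive linear map on $4\times4$ matrices and unitarily invariant norms on its domain and range for which $\|\Phi\|>\|\Phi\|_+$.

*Proof.* Give the domain the norm $\nu(Z)=\max(\|Z\|_\infty,\|Z\|_1/3)$, and give the range the dual norm. It suffices to find a positive bilinear form with $\|T\|>\|T\|_+$ when both variables carry the norm $\nu$.

Let $Q=\operatorname{diag}(0,1,1,0)$ and
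$$\psi=2^{-1/2}\,(2e_1\otimes e_4+e_2\otimes e_3-e_3\otimes e_2-2e_4\otimes e_1).$$
For $\varepsilon>0$ the form
$$T_\varepsilon(A,B)=\operatorname{tr}\big((1+2\varepsilon Q)A(1+2\varepsilon Q)B\big)+\varepsilon\langle\psi,(A\otimes B)\psi\rangle$$
is positive. It equals $\operatorname{tr}AB+\varepsilon L(A,B)+O(\varepsilon^2)$ on bounded sets, where
$$L(A,B)=2\operatorname{tr}\big(Q(AB+BA)\big)+\langle\psi,(A\otimes B)\psi\rangle .$$

For positive $A,B$ in the unit ball of $\nu$ we have $\operatorname{tr}AB\le\operatorname{tr}A\le3$. Equality forces $\operatorname{tr}A=3$ and $B=1$ on the range of $A$. Since $\operatorname{tr}B\le3$, this means that $A=B=P=1-ww^*$ for some unit vector $w$. As $\psi$ is antisymmetric,
$$L(P,P)=(8-4\|Qw\|^2)+(1+3\|Qw\|^2)\le9 .$$
As $\varepsilon\downarrow0$, positive maximizers of $T_\varepsilon$ can accumulate only at such pairs $(P,P)$. Hence $\|T_\varepsilon\|_+\le3+9\varepsilon+o(\varepsilon)$.

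On the other hand, $X=E_{12}+E_{23}+E_{34}$ satisfies $\nu(X)=\nu(X^*)=1$, $\operatorname{tr}XX^*=3$ and $L(X,X^*)=8+\frac32$. So $\|T_\varepsilon\|\ge3+\frac{19}2\varepsilon+O(\varepsilon^2)$, which exceeds $\|T_\varepsilon\|_+$ for small $\varepsilon$. $\square$

## 7. Derivatives of antisymmetric tensor powers

Let $A$ be an $n\times n$ matrix with singular values $s_1\ge\dots\ge s_n$, and let $1\le m\le k\le n$. In the operator norm,
$$\|\mathrm D^m\wedge^k(A)\|=m!\,e_{k-m}(s_1,\dots,s_k), \tag{9}$$
where $e_r$ is the $r$th elementary symmetric polynomial. This is due to Bhatia and Friedland [3] for $m=1$ and to Jain [9] in general, and it is Theorem 1.1 of [4]. Carvalho and Freitas [5] treated other symmetry classes of tensors; see also the survey [10].

Write $\|\cdot\|_{p\to q}$ for the norm when each argument carries the Schatten $p$-norm and the value carries the Schatten $q$-norm. For $J\subset\{1,\dots,n\}$ put $x_J=\prod_{j\in J}x_j$.

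**Corollary 7.** If $m/p\le1/q$, then
$$\|\mathrm D^m\wedge^k(A)\|_{p\to q}=m!\max_{x\in\mathbb R_+^n,\ \|x\|_p\le1}\ \Big\|\Big(\sum_{J\subset I,\ |J|=m}x_J\,s_{I\setminus J}\Big)_{|I|=k}\Big\|_{\ell_q}.$$
In particular, for all $1\le q\le\infty$,
$$\|\mathrm D^m\wedge^k(A)\|_{\infty\to q}=m!\,\Big\|\big(e_{k-m}(s_i:i\in I)\big)_{|I|=k}\Big\|_{\ell_q}.$$
The case $q=\infty$ of the last formula is (9).

*Proof.* By the singular value decomposition and the multiplicativity of $\wedge^k$, we may assume that $A=\operatorname{diag}(s_1,\dots,s_n)$. By continuity in the exponents we may assume that $p<\infty$ and $q>1$.

The map $\Phi=\mathrm D^m\wedge^k(A)$ is symmetric. It is positive, because $\Phi(X_1,\dots,X_m)$ is a compression of a sum of tensor products of $X_1,\dots,X_m$ and copies of $A$.

Let $T$ and $\sigma\le1$ be as in (1), and put $a=1/(\sigma p)$ and $b=1-ma$. By Theorem 1(b), $\|\Phi\|$ is the maximum of
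$$T(\rho_1^a,\dots,\rho_m^a,\eta^b)$$
over positive $\rho_j,\eta$ in the unit balls of the Schatten $(1/\sigma)$-norm. This set is convex, and the function is concave by Theorem 5.

Both the set and the function are invariant under permutations of the $\rho_j$. They are also invariant under the simultaneous substitution
$$\rho_j\mapsto W\rho_jW,\qquad \eta\mapsto(\wedge^kW)\,\eta\,(\wedge^kW),$$
where $W$ is a diagonal matrix of signs. Averaging a maximizer over this finite group gives a maximizer in which $\rho_1=\dots=\rho_m$ is diagonal.

Thus $\|\Phi\|$ is the maximum of $\|\Phi(X,\dots,X)\|_q$ over $X=\operatorname{diag}(x)\ge0$ with $\|x\|_p\le1$. The matrix $\Phi(X,\dots,X)$ is diagonal, with entries
$$\frac{d^m}{dt^m}\Big|_{t=0}\prod_{i\in I}(s_i+tx_i)=m!\sum_{J\subset I,\ |J|=m}x_J\,s_{I\setminus J}.$$
This proves the first formula. For $p=\infty$ the maximum is attained at $x=(1,\dots,1)$. $\square$
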